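\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\card}{\mathrm{card}}

\begin{document}

\title{A short solution of Pratt's crossword problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pratt comonoid is a set $A$ with a family $W$ of subsets, including
$\emptyset$ and $A$, such that every subset of $A\times A$ whose rows
and columns lie in $W$ has its diagonal in $W$.
Pratt asked whether $W$ must be the full power set of $A$ if it
separates points in the $T_1$ sense.
Bergman and Nielsen showed that there is a counterexample with
$\card(A)=2^{\aleph_0}$ and $\card(W)=\aleph_1$.

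We give a short, self-contained proof of their theorem, starting from
finite unions of real intervals of total length~$1$.
The same argument gives a counterexample with $\card(A)=\aleph_1$,
which answers one of their questions.
\end{abstract}
\maketitle

\section{Definitions and conventions}\label{S.defs}

We work in ZFC, and count finite sets as countable.
The power set of $A$ is written $2^A$, and set difference $x-y$.
For $C\subseteq A\times A$ and $a\in A$, the \emph{$a$-th row} of $C$
is $\{b\mid(a,b)\in C\}$, the \emph{$a$-th column} is
$\{b\mid(b,a)\in C\}$, and the \emph{diagonal} is $\{b\mid(b,b)\in C\}$.
The following terminology is that of \cite{BN}.

\begin{definition}\label{D.comonoid}
Let $A$ be a set and $W\subseteq 2^A$ a family, whose members we call
\emph{words}.
A \emph{crossword} over $W$ is a subset of $A\times A$ all of whose
rows and columns are words.
The pair $(A,W)$ is a \emph{Pratt comonoid}, with \emph{base-set} $A$,
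if $\emptyset$, $A$, and the diagonals of all crosswords are words.
It is $T_1$ if for any two distinct $a,b\in A$ some word contains $a$
and omits $b$, and it is \emph{discrete} if $W=2^A$.
\end{definition}

Pratt \cite{chu}, \cite{puzzle} asked whether $T_1$ implies discrete.
It does when $A$ is countable (see \cite[Theorem~7]{BN}), but Bergman
and Nielsen \cite[Theorem~20]{BN} proved that
\begin{equation}\label{d.BN}
\begin{minipage}[c]{0.85\textwidth}
there is a non-discrete $T_1$ Pratt comonoid $(A,W)$ with
$\card(A)=2^{\aleph_0}$ and $\card(W)=\aleph_1$.
\end{minipage}
\end{equation}

Theirs is the only earlier proof of~\eqref{d.BN} that we know of.
In \S\S\ref{S.families}--\ref{S.example} we prove it with a different
example, which is easier to verify because it has a countable dense
subset.
Beyond elementary cardinal arithmetic, the only result we use is the
compactness of $2^J$ in the product topology, for countable $J$.
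In \S\ref{S.small} we shrink the base-set to cardinality $\aleph_1$.
An appendix, \S\ref{S.compare}, compares the two proofs.

\section{Pratt comonoid structures on families of sets}\label{S.families}

In this section $I$ is a nonempty set, and $A\subseteq 2^I$.
Our words will be sets for which membership of a point $a$ is always
certified by finitely many elements that $a$ contains, and
non-membership by finitely many that it omits.
For finite $F\subseteq I$, put
\[
F^+=\{a\in A\mid F\subseteq a\},\qquad
F^-=\{a\in A\mid F\cap a=\emptyset\}.
\]

\begin{definition}\label{D.W}
A set $J\subseteq I$ \emph{supports} a set $w\subseteq A$ if $w$ is a
union of sets $F^+$ and $A-w$ is a union of sets $G^-$, where the $F$
and $G$ are finite subsets of $J$.
(Empty unions are allowed.)
We write $W(A)$ for the family of all subsets of $A$ that have a
countable support.
\end{definition}

Thus $\emptyset$ and $A$ are supported by $\emptyset$, and $\{i\}^+$
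is supported by $\{i\}$.
Any superset of a support is a support.
Directly from the definition, for $p,p'\in A$,
\begin{equation}\label{d.up}
\text{if $J$ supports $w$, \ $p\in w$, \ and $p\cap J\subseteq p'$,
\ then $p'\in w$.}
\end{equation}

Call a family $B\subseteq 2^I$ \emph{dense} if for all disjoint finite
$F,G\subseteq I$, some member of $B$ contains $F$ and is disjoint
from $G$.
The key observation is that a countable dense subfamily confines a
whole crossword to countably many coordinates.
(This device is known in the theory of separately continuous
functions; cf.\ \cite[Theorem~3.1]{M}.)

\begin{lemma}\label{L.J}
Suppose $A$ contains a countable dense family $B$, and let $C$ be a
crossword over $W(A)$.
Then there is a countable $J\subseteq I$ such that for all
$p,q,p',q'\in A$,
\begin{equation}\label{d.mono}
\text{if $(p,q)\in C$, \ $p\cap J\subseteq p'$, \ and
$q\cap J\subseteq q'$, \ then $(p',q')\in C$.}
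\end{equation}
\end{lemma}

\begin{proof}
First, an inclusion $v\subseteq w$ between words can be tested on $B$.
For if $a\in v-w$, there are finite $F,G$ with
$a\in F^+\cap G^-\subseteq v-w$.
Then $F$ and $G$ are disjoint, so $B$ meets $v-w$.

Since $B$ is countable, a single countable $J$ supports all the rows
and columns of $C$ indexed by members of $B$.
Suppose $p\cap J\subseteq p'$.
For each $b\in B$, applying~\eqref{d.up} to the $b$-th column shows
that $(p,b)\in C$ implies $(p',b)\in C$.
So by the first paragraph, the $p$-th row is contained in the $p'$-th
row.
In the same way, if $q\cap J\subseteq q'$, the $q$-th column is
contained in the $q'$-th column.
Thus $(p,q)\in C$ gives $(p',q)\in C$, and then $(p',q')\in C$.
\end{proof}

To use~\eqref{d.mono} we need points with prescribed intersections
with $J$.
By a \emph{pattern} we mean a pair $(J,S)$ with
$S\subseteq J\subseteq I$ and $J$ countable.
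We say that $A$ \emph{realizes} this pattern if $a\cap J=S$ for some
$a\in A$, and we call the pattern \emph{simple} if $S$ or $J-S$ is
finite.

The next proof approximates first one coordinate and then the other.
(It adapts the standard proof that a separately Scott-continuous map is
Scott-continuous \cite{AJ}.
That Scott topologies give comonoids is due to Pratt
\cite[Proposition~2.2]{comonoid}.)

\begin{proposition}\label{P.comonoid}
If $A$ contains a countable dense family and realizes all simple
patterns, then $(A,W(A))$ is a non-discrete Pratt comonoid.
It is $T_1$ if $A$ is an antichain under inclusion.
\end{proposition}

\begin{proof}
Let $C$ be a crossword with diagonal $z$, and take $J$ as in
Lemma~\ref{L.J}.
We show that $J$ supports $z$.

Let $a\in z$.
The $a$-th column is a word containing $a$, so it contains $F^+$ for
some finite $F\subseteq a$.
Choose $p\in A$ with $p\cap(J\cup F)=F$; then $(p,a)\in C$.
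Hence the $p$-th row contains $G^+$ for some finite $G\subseteq a$.
Choose $q\in A$ with $q\cap(J\cup G)=G$; then $(p,q)\in C$.
Put $H=(F\cup G)\cap J$.
Every $c\in H^+$ contains $p\cap J$ and $q\cap J$, so $(c,c)\in C$
by~\eqref{d.mono}.
Thus $a\in H^+\subseteq z$.

The case $a\notin z$ is dual.
The $a$-th column misses $F^-$ for some finite $F$ disjoint from $a$.
Choose $p\in A$ with $p\cap(J\cup F)=J-F$; then $(p,a)\notin C$.
Hence the $p$-th row misses $G^-$ for some finite $G$ disjoint
from $a$.
Choose $q\in A$ with $q\cap(J\cup G)=J-G$; then $(p,q)\notin C$.
Put $H=(F\cup G)\cap J$.
Every $c\in H^-$ has $c\cap J\subseteq p\cap q$, so $(c,c)\notin C$
by~\eqref{d.mono}.
Thus $a\in H^-\subseteq A-z$.

So $z\in W(A)$, and we have a Pratt comonoid.
It is not discrete, because $\{i\}^-$ is not a word for any $i\in I$:
by density it is nonempty, while every $F^+$ has a member
containing $i$.
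Finally, if $A$ is an antichain and $a,b\in A$ are distinct, pick
$i\in a-b$; the word $\{i\}^+$ contains $a$ and omits $b$.
\end{proof}

The words will be counted by a routine compactness argument.

\begin{lemma}\label{L.finite}
If $A$ realizes all patterns, then every $w\in W(A)$ is a finite union
of sets $F^+$.
\end{lemma}

\begin{proof}
Let $J$ be a countable support of $w$, and write $w$ as a union of sets
$F^+$, and $A-w$ as a union of sets $G^-$, as in Definition~\ref{D.W}.
The corresponding open sets $\{S\subseteq J\mid F\subseteq S\}$ and
$\{S\subseteq J\mid G\cap S=\emptyset\}$ cover $2^J$, since each $S$ is
$a\cap J$ for some $a\in A$.
By compactness finitely many of them cover $2^J$.
So finitely many of our sets $F^+$ and $G^-$ cover $A$, and $w$ is the
union of the $F^+$ among these.
\end{proof}

\section{An antichain, and the counterexample}\label{S.example}

We now need an antichain to which these results apply.
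The idea is that distinct unions of intervals with the same total
length are incomparable, and stay so when each is altered at countably
many points.
Those with rational endpoints will give the dense family, leaving
continuum many others that we may alter to realize the patterns.
(The idea of realizing all patterns by countable alterations, too small
to destroy the $T_1$ property, comes from \cite[\S6]{BN}.
The use of rational intervals is the classical proof that $2^{\R}$ is
separable, a case of the Hewitt--Marczewski--Pondiczery theorem.)

Choose $X\subseteq\R$ of cardinality $\aleph_1$, and let $I=X+\Q$.
Then $\card(I)=\aleph_1$.
Moreover, $I$ has uncountably many points in every interval of positive
length, since the rational translates of that interval cover $\R$, and
rational translations preserve $I$.

Let $\cU$ consist of all finite unions of half-open intervals
$[r,s)\subseteq\R$ that have total length (Lebesgue measure) $1$.
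If $U,V\in\cU$ are distinct, then $U-V$ and $V-U$ are finite unions of
such intervals, have the same length, and are not both empty.
So each contains an interval of positive length, and
\begin{equation}\label{d.uncountable}
\text{$I\cap(U-V)$ is uncountable for all distinct $U,V\in\cU$.}
\end{equation}

Let $\cU_0$ be the countable set of those members of $\cU$ that can be
formed from intervals with rational endpoints, and let
\[
B=\{I\cap U\mid U\in\cU_0\}.
\]
Then $B$ is dense.
Indeed, given disjoint finite $F,G\subseteq I$, cover $F$ by finitely
many rational intervals that miss $G$ and have total length less
than $1$, and bring the length up to $1$ with one more rational
interval, placed to the right of these and of $G$.

There are $2^{\aleph_0}$ patterns, since
$\aleph_1^{\aleph_0}=2^{\aleph_0}$.
So we can assign to the patterns $(J,S)$ pairwise distinct sets
$U_{J,S}\in\cU-\cU_0$, say intervals $[t,t+1)$ with $t$ irrational.
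Define
\begin{equation}\label{d.A}
\begin{aligned}
a_{J,S}&=\bigl((I\cap U_{J,S})-J\bigr)\cup S,\\
A&=B\cup\{a_{J,S}\mid (J,S)\text{ a pattern}\}.
\end{aligned}
\end{equation}

We can now prove~\eqref{d.BN}.

\begin{theorem}\label{T.main}
With $A$ as in~\eqref{d.A}, the pair $(A,W(A))$ is a non-discrete $T_1$
Pratt comonoid, $\card(A)=2^{\aleph_0}$, and $\card(W(A))=\aleph_1$.
\end{theorem}

\begin{proof}
Each set that we put into $A$ differs in only countably many points
from a set $I\cap U$ with $U\in\cU$, and no $U$ was used twice.
So by~\eqref{d.uncountable} these sets are distinct and pairwise
incomparable; that is, $A$ is an antichain of cardinality
$2^{\aleph_0}$.
It contains the countable dense family $B$, and it realizes all
patterns, since $a_{J,S}\cap J=S$.
Proposition~\ref{P.comonoid} therefore gives the first assertion.
By Lemma~\ref{L.finite} there are at most $\aleph_1$ words, and by
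density the $\aleph_1$ words $\{i\}^+$ $(i\in I)$ are distinct.
\end{proof}

Starting from a set $X$ of any cardinality $\kappa$ with
$\aleph_1\leq\kappa\leq2^{\aleph_0}$, the same proof gives an example
with exactly $\kappa$ words.

\section{How small can the base-set be?}\label{S.small}

Bergman and Nielsen ask \cite[Question~31]{BN} whether, when the
continuum hypothesis fails, a counterexample can have fewer than
$2^{\aleph_0}$ points.
Since Proposition~\ref{P.comonoid} requires only simple patterns, we
can answer this by discarding points from our example.

\begin{theorem}\label{T.small}
There is a non-discrete $T_1$ Pratt comonoid whose base-set has
cardinality $\aleph_1$.
\end{theorem}

\begin{proof}
In the notation of \S\ref{S.example}, write $I$ as the union of a
strictly increasing chain of countable sets $I_\alpha$
$(\alpha<\omega_1)$, and let
\[
A_1=B\cup\{a_{I_\alpha,S}\mid \alpha<\omega_1,\
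(I_\alpha,S)\text{ a simple pattern}\}\subseteq A.
\]
Each $I_\alpha$ has only countably many finite or cofinite subsets, so
$A_1$ is an antichain of cardinality $\aleph_1$ containing $B$.
Any countable $J\subseteq I$ lies in some $I_\alpha$, and for finite
$F\subseteq J$ the points $a_{I_\alpha,F}$ and
$a_{I_\alpha,I_\alpha-F}$ meet $J$ in $F$ and $J-F$ respectively.
So $A_1$ realizes all simple patterns, and
Proposition~\ref{P.comonoid} applies to it.
\end{proof}

This cardinality is the least possible, by the result on countable
base-sets recalled in \S\ref{S.defs}.
We do not settle whether an infinite $T_1$ Pratt comonoid can have
only countably many words \cite[Question~21]{BN}.
One cannot simply take $I$ countable above, since an antichain cannot
realize both $(I,\emptyset)$ and $(I,I)$.

\section{Appendix: Comparison with the earlier proof}\label{S.compare}

In both \cite{BN} and Theorem~\ref{T.main}, the words form the lattice
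generated by $\emptyset$, $A$, and $\aleph_1$ further sets, any
countably many of which take all combinations of values.
The examples differ in how words behave on countable sets of points.
In \cite{BN}, the words have only countably many restrictions to any
such set.
Here, every word is determined by its restriction to the one countable
set $B$.

The verification in \cite{BN} has two main parts.
The first, in \cite[\S6]{BN}, shows that a crossword has only countably
many distinct rows.
It counts restrictions of words along an $\omega_1$-indexed filtration
of the base-set, and plays that count against a $\Delta$-system
argument for lattice terms
\cite[Lemmas~17 and~18, Corollary~19]{BN}.
With $B$ available, all of this is replaced by Lemma~\ref{L.J}.

The second part passes from countably many rows to finitely many.
It restricts the crossword to a copy of an auxiliary comonoid on
$2^\omega$, which is analyzed by classifying the isolated points in the
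space of up-sets of $2^\omega$
\cite[Lemma~12, Corollary~13, Theorem~14]{BN}.
The diagonal is then expressed in terms of the rows and columns
\cite[Lemma~4, Corollary~15]{BN}.
Here no rows are counted and no auxiliary comonoid is needed:
Proposition~\ref{P.comonoid} checks directly that the diagonal is a
word.
Compactness enters only in computing $\card(W(A))$, which is why the
argument also yields Theorem~\ref{T.small}.

\end{document}
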